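\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\indep}{\perp\!\!\!\perp}

\title{A short proof that $T,T^{-1}$ extensions are not standard}
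\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Benzoni obtained the first non-standard extensions of dynamical systems by
showing that the $T,T^{-1}$ transformation is not standard over its Bernoulli
base when $T$ has the $4$-fold PID property and $T^2$ is ergodic. We give a
short proof of this theorem, based on the recurrence of the simple random walk
on $\bbZ$ and on two weak limits in $L^2$. The proof applies to every $T$ that
does not have discrete spectrum, and this condition is optimal. It also shows
that the extension is hyper-confined when $T$ is weakly mixing, which answers a
question of Benzoni.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

The simplest way to extend a dynamical system is to take its direct product
with another one. An extension is called \emph{standard} when it can be
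immersed in such a product, the base being allowed to grow in the process.
Benzoni \cite{Benzoni} introduced this notion by analogy with Vershik's theory
of filtrations \cite{Vershik}. The main result of \cite{Benzoni} is that
non-standard extensions exist. The examples are the $T,T^{-1}$ transformations
$\bfY\ltimes\bfX$, in which a sequence of coin tosses $\bfY$ decides at each
step whether $T$ or $T^{-1}$ acts on a system $\bfX:=(X,\A,\mu,T)$.

\begin{thm}[Benzoni {\cite[Theorem 4.5]{Benzoni}}]\label{thm:benzoni}
Let $\bfX$ be a non-trivial system with the $4$-fold PID property, such that
$T^2$ is ergodic. Then $\bfY\ltimes\bfX\to\bfY$ is not standard.
\end{thm}

Non-triviality is implicit in \cite{Benzoni}, and is clearly needed. The proof
given there, which is the only one we know of, goes as follows. The ergodic
components of the infinite measure preserving system associated with a planar
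random walk are determined. An argument of Lema\'nczyk and Lesigne \cite{LL}
then shows that the extension is \emph{confined}. Next, standardness is used to
build a relatively independent self-joining, and from it a pairwise independent
joining with one measure-valued coordinate. The invariance of this last joining
comes from the ergodicity of an induced map, and a lemma of Ryzhikov on PID
systems gives the contradiction.

We replace all of these steps by one computation in the system that is supposed
to witness standardness (Proposition \ref{prop:key}). The assumptions of
Theorem \ref{thm:benzoni} then serve only to provide a non-zero function on $X$
with continuous spectral measure. In particular, one can get a non-standard
extension without knowing that PID systems exist: a Bernoulli shift will do for
$T$.

Several ingredients come from earlier work. Stopping a walk at its returns to
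the origin, so as to freeze the $X$ coordinate, is an idea used in
\cite{Benzoni} for the planar walk. Our first weak limit is the classical
spectral computation that gives mixing for skew products over a random walk.
The second adapts the principle of Furstenberg and Weiss \cite{FW} that an
invariant function on the product of a conservative system and a mixing system
does not depend on the mixing coordinate. Lema\'nczyk and Parreau
\cite{LP1,LP2} have also played recurrence against mixing in their study of
Rokhlin cocycles. In our problem, the independent factor is arbitrary and need
not be mixing. The point of the proof is that only one function of that factor
matters, and that this function inherits mixing from the $T,T^{-1}$
transformation.

\subsubsection*{Outline of the paper}

Section \ref{sect:defs} recalls the definitions. Theorem \ref{thm:benzoni} is
proved in Sections \ref{sect:proof} and \ref{sect:PID}, without using any
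result of \cite{Benzoni}. The rest consists of complements. In Section
\ref{sect:sharp} we determine exactly which $T,T^{-1}$ extensions are standard
and which are hyper-confined, and in Section \ref{sect:filtrations} we recover
the application to dynamical filtrations.

\subsection{Notations}

A \emph{system} is an invertible measure preserving transformation of a
Lebesgue probability space, and a \emph{factor} is a sub-$\sigma$-algebra
invariant under the transformation and its inverse. We work modulo null sets.
When a system extends another one, objects defined on the smaller system keep
their names on the larger one. We write $\indep$ for independence and
$\indep_\E$ for conditional independence given $\E$.

The \emph{spectral measure} of $f\in L^2(\mu)$ is the finite measure $\sigma_f$
on $\mathbb{R}/2\pi\bbZ$ such that
\[
r_f(j):=\langle f\circ T^j,f\rangle=\int e^{ij\theta}\,d\sigma_f(\theta),
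\qquad j\in\bbZ .
\]
It is continuous (it has no atoms) if and only if $f$ is orthogonal to all the
eigenfunctions of $T$. The system has \emph{discrete spectrum} if the
eigenfunctions span a dense subspace of $L^2(\mu)$, and it is \emph{weakly
mixing} if they are all constant. See \cite{Glasner} for these classical
notions. We denote by $\bbT$ the group of complex numbers of modulus one.

We will use the following elementary fact twice.
\begin{itemize}
\item[(W)] In a Hilbert space, let $(v_n)$ be a bounded sequence in the closed
linear span of a set $D$. If $\langle v_n,d\rangle\to0$ for every $d\in D$,
then $v_n\to0$ weakly in the whole space.
\end{itemize}

\section{Standard and hyper-confined extensions}\label{sect:defs}

An \emph{extension} $\D\to\E$ is a pair of factors $\E\subset\D$ of a system
$\bfW$. The two properties that we study concern the same configuration, to
which we give a name.

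\begin{defi}\label{def:standard}
An \emph{admissible pair} for $\D\to\E$ is a pair of factors $(\B,\sC)$ of some
system $(\Omega,\bbP,Q)$ extending $\bfW$, such that
\[
\E\subset\B,\qquad \D\indep_\E\B,\qquad \sC\indep\B .
\]
The extension is \emph{standard} if $\D\subset\B\vee\sC$ for some admissible
pair. It is \emph{hyper-confined} if $\sC\indep\D\vee\B$ for every admissible
pair.
\end{defi}

The first notion is \cite[Definition 2.4]{Benzoni}. The second is
\cite[Definition 4.7]{Benzoni}, which asks that each extension
$\D\vee\B\to\B$ be \emph{confined}: in any joining, a system independent of
$\B$ must be independent of $\D\vee\B$. No ergodicity is assumed on $\Omega$.

\section{\texorpdfstring{$T,T^{-1}$}{T,T-1} transformations}

Let $\bfY$ be the shift $S$ on $Y:=\{-1,1\}^\bbZ$, with the measure $\nu$ that
makes the coordinates independent and uniform. Given a system
$\bfX:=(X,\A,\mu,T)$, the system $\bfY\ltimes\bfX$ is the map
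\[
(y,x)\longmapsto(Sy,T^{y(0)}x)
\]
on $(Y\times X,\nu\otimes\mu)$. We regard the coordinates $y$ and $x$ as random
variables, so that $\bfY\ltimes\bfX\to\bfY$ is the extension
$\sigma(y,x)\to\sigma(y)$.

When $\sigma(y)\subset\B$, the condition $\sigma(y,x)\indep_{\sigma(y)}\B$ says
that $\bbE[h(x)\,|\,\B]=\bbE[h(x)\,|\,y]=\int h\,d\mu$ for all bounded $h$. So
a pair of factors $(\B,\sC)$ is admissible if and only if
\begin{equation}\label{eq:admissible}
y\text{ is $\B$-measurable},\qquad x\indep\B,\qquad \sC\indep\B .
\end{equation}

\subsection{Non-standard \texorpdfstring{$T,T^{-1}$}{T,T-1} extensions}
\label{sect:proof}

\begin{thm}\label{thm:main}
If $T$ does not have discrete spectrum, then $\bfY\ltimes\bfX\to\bfY$ is not
standard.
\end{thm}

Fix a system $(\Omega,\bbP,Q)$ extending $\bfY\ltimes\bfX$. Let
$(s_n)_{n\in\bbZ}$ be the simple random walk defined by $s_0:=0$ and
$s_{n+1}-s_n:=y(n)$. After removing an invariant null set, we have
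\begin{equation}\label{eq:cocycle}
x\circ Q^n=T^{s_n}x\qquad\text{and}\qquad s_m\circ Q^n=s_{n+m}-s_n .
\end{equation}
By recurrence, on a set $\Omega_0$ of full measure the zeros of the walk form a
two-sided sequence $\cdots<N_{-1}<N_0=0<N_1<\cdots$. On this set we put
\[
\tau_k(\omega):=Q^{N_k(\omega)}\omega .
\]

\begin{lem}\label{lem:return}
Each map $\tau_k$ preserves $\bbP$, and $x\circ\tau_k=x$.
\end{lem}

\begin{proof}
By \eqref{eq:cocycle}, we have $x\circ\tau_k=x$, and the zeros of the walk at
$\tau_k(\omega)$ are those at $\omega$ translated by $-N_k(\omega)$. Hence
$\tau_k$ is a bijection of $\Omega_0$, with inverse $\tau_{-k}$. The image of a
measurable set $E\subset\Omega_0$ is therefore the disjoint union of the sets
$Q^n(E\cap\{N_k=n\})$, which has measure $\bbP(E)$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\B$ and $\sC$ be factors of $(\Omega,\bbP,Q)$ satisfying
\eqref{eq:admissible}. If $f\in L^2(\mu)$ has a continuous spectral measure,
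then $f(x)$ is orthogonal to $L^2(\B\vee\sC)$.
\end{prop}

\begin{proof}
Fix $A\in\B$, and set
\[
u:=\one_A\,f(x),\qquad g:=\bbE[u\,|\,\sC].
\]
It is enough to show that $g=0$. Indeed, $f(x)$ is then orthogonal to all the
products $\one_A\one_C$ with $A\in\B$ and $C\in\sC$, and these span a dense
subspace of $L^2(\B\vee\sC)$.

\medskip\noindent
\emph{Step 1: $u\circ Q^n\to0$ weakly as $n\to+\infty$.}
The variables $\one_A$, $\one_A\circ Q^n$ and $s_n$ are $\B$-measurable, and
$x\indep\B$. Integrating first in $x$ gives
\[
\langle u\circ Q^n,u\rangle=\bbE\big[\one_{A\cap Q^{-n}A}\;r_f(s_n)\big].
\]
Since $\bbE[e^{is_n\theta}]=\cos^n\theta$, it follows that
\[
|\langle u\circ Q^n,u\rangle|^2\le\bbE\big[|r_f(s_n)|^2\big]
=\iint\cos^n(\theta-\theta')\,d\sigma_f(\theta)\,d\sigma_f(\theta').
\]
As $\sigma_f$ has no atoms, $|\cos(\theta-\theta')|<1$ almost everywhere, and
the integral tends to $0$ by dominated convergence. Thus
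$\langle u\circ Q^n,u\circ Q^m\rangle=\langle u\circ Q^{n-m},u\rangle\to0$ for
each $m$, and (W) applies with $D=\{u\circ Q^m: m\in\bbZ\}$.

\medskip\noindent
\emph{Step 2: $(\one_Ag)\circ\tau_k\to0$ weakly as $k\to+\infty$.}
Since $N_k\ge k$, we can write
\[
(\one_Ag)\circ\tau_k=\sum_{n\ge k}\one_{\{N_k=n\}\cap Q^{-n}A}\;g\circ Q^n .
\]
These functions are $\B\vee\sC$-measurable, and they all have the same $L^2$
norm by Lemma \ref{lem:return}. For $B\in\B$ and $C\in\sC$, the independence of
$\B$ and $\sC$ gives
\begin{align*}
\big|\langle(\one_Ag)\circ\tau_k,\one_B\one_C\rangle\big|
&=\Big|\sum_{n\ge k}\bbP\big(\{N_k=n\}\cap Q^{-n}A\cap B\big)\,
\langle g\circ Q^n,\one_C\rangle\Big|\\
&\le\sup_{n\ge k}|\langle g\circ Q^n,\one_C\rangle| .
\end{align*}
Because $Q^nC\in\sC$, we have
$\langle g\circ Q^n,\one_C\rangle=\langle u\circ Q^n,\one_C\rangle$, so the
supremum tends to $0$ by Step 1. Hence (W) applies with
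$D=\{\one_B\one_C: B\in\B,\ C\in\sC\}$.

\medskip\noindent
\emph{Conclusion.} The map $\tau_k$ preserves both $\bbP$ and $x$, so
\[
\|g\|^2=\langle u,g\rangle=\langle f(x),\one_Ag\rangle
=\langle f(x),(\one_Ag)\circ\tau_k\rangle\underset{k\to+\infty}{\longrightarrow}0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $f\neq0$ orthogonal to the eigenfunctions of $T$, so that $\sigma_f$ is
continuous. If the extension were standard, $f(x)$ would belong to
$L^2(\B\vee\sC)$ for some admissible pair. By Proposition \ref{prop:key} it
would also be orthogonal to that space, and we would get $f=0$.
\end{proof}

\begin{exe}
Take $\bfX=\bfY$ and $f(x):=x(0)$. Then $r_f(j)=\one_{\{j=0\}}$, and the
estimate in Step 1 reduces to $\bbP(s_n=0)\to0$. So the classical random walk
in random scenery is a non-standard extension of its sequence of steps, and in
this case the proof needs no spectral theory.
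\end{exe}

\subsection{The PID case}\label{sect:PID}

Following del Junco and Rudolph \cite{dJR}, $\bfX$ has the \emph{$4$-fold PID
property} if $\mu^{\otimes4}$ is the only
$T\times T\times T\times T$-invariant probability measure on $X^4$ whose
two-dimensional marginals are all equal to $\mu\otimes\mu$. The next fact is
well known, and we include its proof.

\begin{lem}\label{lem:PID}
An ergodic system with the $4$-fold PID property is weakly mixing.
\end{lem}

\begin{proof}
Suppose that $\bfX$ is ergodic and has a non-constant eigenfunction, with
eigenvalue $a$. A constant multiple $p$ of this function is a factor map onto
the rotation by $a$ on a non-trivial closed subgroup $G\subset\bbT$, with its
Haar measure $m$. Disintegrate $\mu=\int\mu_\gamma\,dm(\gamma)$ over $p$, and
set
\[
\lambda:=\iiint\mu_\alpha\otimes\mu_\beta\otimes\mu_\gamma\otimes
\mu_{\alpha\beta\gamma^{-1}}\;dm(\alpha)\,dm(\beta)\,dm(\gamma).
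\]
This measure is invariant because $T_*\mu_\gamma=\mu_{a\gamma}$. Its
two-dimensional marginals equal $\mu\otimes\mu$ because any two of
$\alpha,\beta,\gamma,\alpha\beta\gamma^{-1}$ have joint law $m\otimes m$. It
differs from $\mu^{\otimes4}$ because $p(x_4)=p(x_1)p(x_2)p(x_3)^{-1}$ holds
$\lambda$-almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:benzoni}]
As $T^2$ is ergodic, so is $T$, and Lemma \ref{lem:PID} shows that its
eigenfunctions are constant. Since $\bfX$ is non-trivial, $T$ does not have
discrete spectrum, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Criteria for standardness and hyper-confinement}\label{sect:sharp}

In \cite[Question 4.8]{Benzoni}, it is asked whether $\bfY\ltimes\bfX\to\bfY$
is hyper-confined, and whether hyper-confined extensions exist at all. The next
theorem settles both points. By Lemma \ref{lem:PID}, the answer is positive for
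all the systems of Theorem \ref{thm:benzoni}.

\begin{thm}\label{thm:criteria}
For any system $\bfX$, the extension $\bfY\ltimes\bfX\to\bfY$ is
\begin{enumerate}
\item[(i)] standard if and only if $T$ has discrete spectrum;
\item[(ii)] hyper-confined if and only if $T$ is weakly mixing.
\end{enumerate}
\end{thm}

\begin{proof}
Standardness implies discrete spectrum by Theorem \ref{thm:main}. Assume that
$T$ is weakly mixing and let $(\B,\sC)$ be admissible. For $h\in L^2(\mu)$,
Proposition \ref{prop:key} applies to $f:=h-\int h\,d\mu$. Hence, for $B\in\B$
and $C\in\sC$,
\[
\bbE[h(x)\one_B\one_C]=\Big(\int h\,d\mu\Big)\,\bbP(B)\,\bbP(C)
=\bbE[h(x)\one_B]\,\bbP(C).
\]
So $\sC$ is independent of $\sigma(x)\vee\B$, and the extension is
hyper-confined.

The two remaining implications come from a single construction, a variant of
the one used for compact extensions in \cite[Lemma 2.6]{Benzoni}. Let
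$e:=(e_j)_{j\in J}$ be a maximal orthonormal family of eigenfunctions, seen as
a map $X\to\mathbb{C}^J$, and let $a\in\bbT^J$ be the family of their
eigenvalues. The set $J$ is countable, and $e\circ T=ae$ coordinatewise. Let
$G$ be the closed subgroup of $\bbT^J$ generated by $a$, with Haar measure $m$.
The law of $e$ is invariant under multiplication by $a$, hence by continuity
under all of $G$. On $(Y\times X\times G,\nu\otimes\mu\otimes m)$, set
\[
Q(y,x,\gamma):=(Sy,T^{y(0)}x,a^{y(0)}\gamma),\qquad z:=\gamma^{-1}e(x).
\]
Then $z\circ Q=z$, and the conditional law of $z$ given $(y,\gamma)$ is the law
of $e$. Therefore $\B:=\sigma(y,\gamma)$ and $\sC:=\sigma(z)$ are factors
satisfying \eqref{eq:admissible}.

If $T$ has discrete spectrum, then $e$ generates $\A$. Since $e(x)=\gamma z$,
we get $\sigma(y,x)\subset\B\vee\sC$, and the extension is standard. If $T$ is
not weakly mixing, then $e$ is not constant. So $\sC$ is non-trivial and
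contained in $\sigma(x)\vee\B$, and the extension is not hyper-confined.
\end{proof}

\section{Application to dynamical filtrations}\label{sect:filtrations}

We end with the consequence that motivated Theorem \ref{thm:benzoni}, using the
vocabulary of \cite{LdlR}. A \emph{dynamical filtration} is an increasing
sequence $\F:=(\F_n)_{n\le0}$ of factors of a system. It is \emph{immersed} in
$\sG$ if $\F_n\subset\sG_n$ for $n\le0$ and $\F_{n+1}\indep_{\F_n}\sG_n$ for
$n<0$. It is \emph{standard} if a copy of it is immersed in a filtration of the
form $\sG_n=\bigvee_{k\le n}\sC_k$, where the $\sC_k$ are independent factors.
It is \emph{I-cosy} if the following holds for each $\delta>0$ and each
$\F_0$-measurable variable $\xi$ with values in a compact metric space $(E,d)$:
some system carries two copies $\F'$ and $\F''$ of $\F$, both immersed in
$\F'\vee\F''$, such that $\F'_{n_0}\indep\F''_{n_0}$ for some $n_0$ and
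$\bbE[d(\xi',\xi'')]\le\delta$.

The deduction made in \cite[Proposition 5.4]{Benzoni} now works for any $T$
without discrete spectrum.

\begin{cor}
Assume that $T$ does not have discrete spectrum. On $\bfY\ltimes\bfX$, let
$\F_0:=\sigma(y,x)$, let $\F_{-1}:=\sigma(y)$, and let $\F_n$ be trivial for
$n\le-2$. Then $\F$ is I-cosy and is not standard.
\end{cor}

\begin{proof}
For I-cosiness, take $\F'=\F''=\F$ and $n_0=-2$. If $\F$ were standard, then
$(\sG_{-1},\sC_0)$ would be an admissible pair for $\F_0\to\F_{-1}$ with
$\F_0\subset\sG_{-1}\vee\sC_0$, contradicting Theorem \ref{thm:main}.
\end{proof}

\end{document}
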